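\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\chr}{\operatorname{char}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title{Spread-like upper radicals of alternating forms\\ in codimensions five and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A line $\langle x,y\rangle$ is singular for an alternating trilinear form $\omega$ on $\KK^n$ if $\omega(x,y,\cdot)=0$. Cardinali, Giuzzi and Pasini proved that for $n=8$ the singular lines never form a spread, provided that $\KK$ is perfect, has cohomological dimension at most $1$ and carries no anisotropic cubic form in $8$ variables. We settle this case over every field: such a spread exists if and only if some cubic extension of $\KK$ has a non-surjective norm map. We also prove that no such spread exists for $n=10$ if $\KK$ is quasi-algebraically closed or has no cubic extension. Finally, for alternating $k$-linear forms with $k\geq4$, we show that the upper radical is never spread-like when $n-k=5$ and never empty when $n-k=6$, with no hypothesis on the field.
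\end{abstract}
\noindent{\bfseries Keywords:} Grassmannian; Alternating form; Line-spread; Peskine variety.\par
\noindent{\bfseries MSC:} 15A75; 14M15; 14G05; 51E23.

\section{Introduction}

\subsection{Hyperplanes of Grassmannians and their upper radicals}

Let $V$ be a vector space of dimension $n$ over a field $\KK$ and let $3\leq k<n$. The $k$-subspaces on which a non-zero alternating $k$-linear form $\varphi$ vanishes make up a hyperplane $H$ of the Grassmannian $\cG_k(V)$. By Shult \cite{Shult} there are no other hyperplanes. Call a $(k-1)$-subspace $\langle x_1,\dots,x_{k-1}\rangle$ \emph{singular} if the functional $\varphi(x_1,\dots,x_{k-1},\cdot)$ is zero. Following \cite{CGP}, the set of singular subspaces is the \emph{upper radical} $R^\uparrow(H)$.

A $(k-2)$-subspace $X=\langle x_1,\dots,x_{k-2}\rangle$ gives an alternating bilinear form $\varphi_X=\varphi(x_1,\dots,x_{k-2},\cdot,\cdot)$ on $V/X$. The singular subspaces through $X$ correspond to the points of its radical. So if $n-k$ is odd, every $X$ lies in a singular subspace. When every $X$ lies in exactly one, $R^\uparrow(H)$ is called \emph{spread-like}. For $k=3$ this means that the singular lines form a spread of $\PG(V)$.

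\subsection{The problem studied in this paper}

The following question goes back to Draisma and Shaw \cite{DS14} for $k=3$, and is posed for all $k$ by Cardinali, Giuzzi and Pasini \cite{CGP}.

\begin{problem}
Let $n-k$ be odd. Over which fields can $R^\uparrow(H)$ be spread-like?
\end{problem}

It is conjectured in \cite{CGP} that this never happens when $n-k\geq5$. Let us recall what is known for $k=3$. A homogeneous polynomial is \emph{anisotropic} if it has no non-trivial zero. The field $\KK$ is \emph{quasi-algebraically closed} if no form of degree $d\geq1$ in more than $d$ variables is anisotropic. Over such a field, singular lines exist in every odd dimension $n\geq5$ \cite{DS10}. Much less is known about spreads. For $n=6$ they occur exactly when $\KK$ is not quadratically closed, and over finite fields a count excludes them for $n\equiv4\pmod 6$; see \cite{CGP}. The main theorem of \cite{CGP} is the following.

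\begin{theorem}[{\cite[Theorem 1.6]{CGP}}]\label{old}
Let $(n,k)=(8,3)$. Suppose that $\KK$ is perfect of cohomological dimension at most $1$, and that
\begin{itemize}
\item[$(*)$] no cubic form in $8$ variables over $\KK$ is anisotropic.
\end{itemize}
Then $R^\uparrow(H)$ is not a spread.
\end{theorem}

Its proof rests on the classification of forms in dimension $7$ by Cohen and Helminck \cite{CH} and on a long computer calculation.

The geometry behind the problem was studied by De Poi, Faenzi, Mezzetti and Ranestad \cite{DFMR}. For even $n$, the points lying on more than one singular line form the \emph{fundamental locus} of the form, and we have a spread exactly when this locus has no $\KK$-point. For a general form with $n=10$ the locus is a Fano sixfold, the \emph{Peskine variety}. General theorems provide rational points on varieties of this kind over finite fields \cite{Es} and over function fields of complex curves \cite{GHS}. We know of no such theorem over an arbitrary quasi-algebraically closed field.

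\subsection{Answers}

Our first result replaces the hypotheses of Theorem~\ref{old} by a necessary and sufficient condition. Throughout the paper, field extensions are allowed to be inseparable.

\begin{theorem}\label{main8}
Let $(n,k)=(8,3)$ and let $\KK$ be any field. There is a hyperplane $H$ such that $R^\uparrow(H)$ is a spread if and only if there is a cubic field extension $\EE/\KK$ whose norm map $\EE\to\KK$ is not surjective.
\end{theorem}

\begin{corollary}\label{cor8}
Let $(n,k)=(8,3)$. Each of the following conditions implies that $R^\uparrow(H)$ is never a spread:
\begin{enumerate}[\rm(1)]
\item $\chr\KK\neq3$ and the $3$-cohomological dimension of $\KK$ is at most $1$;
\item $\KK$ is perfect of characteristic $3$;
\item no cubic form in $9$ variables over $\KK$ is anisotropic.
\end{enumerate}
\end{corollary}

So hypothesis $(*)$ can be deleted from Theorem~\ref{old}. Alternatively, one can keep $(*)$ and delete the other two hypotheses.

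\begin{note}
By Theorem~\ref{main8}, spreads exist over the $p$-adic fields, where every cubic form in $10$ variables has a zero. Hence the number $9$ in (3) is best possible. Spreads also exist over the separable closure $\KK$ of $\FF_3(s,t)$, since $t$ is not a norm from $\KK(s^{1/3})$. This field has cohomological dimension $0$, so the restriction on the characteristic in (1) is needed.
\end{note}

Our second result concerns the next dimension. By a \emph{$2$-tower} over $\KK$ we mean a field obtained from $\KK$ by finitely many successive quadratic extensions, possibly none.

\begin{theorem}\label{main10}
Let $n-k=7$, for instance $(n,k)=(10,3)$. Each of the following conditions implies that $R^\uparrow(H)$ is never spread-like:
\begin{enumerate}[\rm(1)]
\item every form of degree $8$ in $10$ variables over $\KK$ has a non-trivial zero over some $2$-tower;
\item $\chr\KK\neq2$ and every form of degree $6$ in $10$ variables over $\KK$ has a non-trivial zero over some $2$-tower;
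\item $\KK$ has no Galois extension with group $A_4$ or $S_4$.
\end{enumerate}
In particular, the conclusion holds if $\KK$ is quasi-algebraically closed or has no cubic extension.
\end{theorem}

These last two classes of fields are the ones given in \cite{CGP} as examples for $(*)$. In geometric terms, every Peskine variety, smooth or not, has a rational point over every quasi-algebraically closed field.

Our third result shows that for $k\geq4$ the analogue of Theorem~\ref{old} needs no hypothesis at all.

\begin{theorem}\label{maink}
Let $k\geq4$, $n-k=5$, and let $\KK$ be any field. Then $R^\uparrow(H)$ is never spread-like.
\end{theorem}

Theorems~\ref{main8} and~\ref{maink} solve Problem~1 completely for $n-k=5$. Restriction to a hyperplane of $V$ (Lemma~\ref{reduce}) yields the following.

\begin{corollary}\label{even}
We have $R^\uparrow(H)\neq\emptyset$ in each of the following cases:
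\begin{enumerate}[\rm(1)]
\item $n-k=6$ and $k\geq4$, over any field;
\item $(n,k)=(9,3)$ and all cubic extensions of $\KK$ have surjective norm;
\item $n-k=8$ and $\KK$ satisfies one of the conditions of Theorem~\ref{main10}.
\end{enumerate}
\end{corollary}

\begin{note}
One would like to exclude spreads over quasi-algebraically closed fields for all even $n\geq8$. We do not achieve this. For $n=2m+2$, Proposition~\ref{chi} attaches to a spread an anisotropic weighted form of degree $m(m-2)$, in variables whose weights add up to $3m$. For $n\geq12$ the degree is no longer the smaller number, and the argument stops. We also leave open whether a spread with $n=10$ exists over some field.
\end{note}

Section~\ref{prel} contains the tools that work in every dimension. In Section~\ref{constr} we describe the spreads in dimension $8$ by means of cubic forms in six variables. The three theorems are proved in Sections~\ref{proof8}--\ref{proofk}. We use neither a classification of forms nor a computer.

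\section{Preliminary results}\label{prel}

\subsection{Notation}

The letter $\omega$ always denotes an alternating trilinear form on a space $V$ of even dimension. We put $\omega_x=\omega(x,\cdot,\cdot)$, and write $\tilde\omega\colon\bigwedge^2V\to V^*$ for the linear map $x\wedge y\mapsto\omega(x,y,\cdot)$.

For $x\neq0$ the radical $\Rad(\omega_x)$ contains $x$ and has even dimension. We call $x$ \emph{exceptional} if this dimension is at least $4$. The singular lines form a spread if and only if $V$ has no exceptional vector. In that case we call $\omega$ a \emph{spread form}.

For an extension $\FF/\KK$ we put $V_\FF=V\otimes\FF$ and extend forms to $V_\FF$ without changing their names.

\subsection{Three elementary lemmas}

The first lemma is taken from \cite[\S1.2]{CGP}.

\begin{lemma}\label{reduce}
Let $\varphi$ be an alternating $k$-linear form on $V$.
\begin{enumerate}[\rm(1)]
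\item If $k\geq4$ and the upper radical of $\varphi$ is spread-like, then so is that of the $(k-1)$-linear form $\varphi(x,\cdot,\dots,\cdot)$ on $V/\langle x\rangle$, for every $x\neq0$.
\item If the upper radical of $\varphi$ is empty, then the restriction of $\varphi$ to any hyperplane of $V$ has a spread-like upper radical.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the bilinear forms to be examined are the $\varphi_X$ with $x\in X$. In (2), every $\varphi_X$ is non-degenerate, so its restriction to a hyperplane has a $1$-dimensional radical.
\end{proof}

\begin{lemma}\label{isotropic}
\begin{enumerate}[\rm(1)]
\item If $x\neq0$ and $\omega_x$ vanishes on a subspace of dimension $n/2+2$, then $x$ is exceptional.
\item If $n=8$ and $\omega$ vanishes on a $5$-dimensional subspace, then $\omega$ is not a spread form.
\end{enumerate}
\end{lemma}
\begin{proof}
A bilinear form which vanishes on a subspace of codimension $c$ has rank at most $2c$. This gives (1). For (2), let $U$ be the subspace and take $z\notin U$. As $\dim U$ is odd, the restriction of $\omega_z$ to $U$ has a vector $x\neq0$ in its radical. Then $\omega_x$ vanishes on $U+\langle z\rangle$, and (1) applies.
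\end{proof}

The third lemma is classical.

\begin{lemma}\label{third}
An anisotropic cubic form $f$ stays anisotropic over every quadratic extension $\KK(\zeta)$.
\end{lemma}
\begin{proof}
Let $a+\zeta b$ be a non-trivial zero, with $a,b$ defined over $\KK$. Then $a$ and $b$ are independent. The polynomial $f(a+sb)\in\KK[s]$ has degree $3$ and is divisible by the minimal polynomial of $\zeta$. So it has a root in $\KK$, a contradiction.
\end{proof}

\subsection{The characteristic polynomial of a spread form}

Let $n=2m+2$ and fix a basis $(e_i)$ of $V$. Let $M(x)$ be the matrix of $\omega_x$, and let $M(x)^{ij}$ be obtained from it by deleting the rows and columns of indices $i$ and $j$. Put
\[
P(x)=\sum_{i<j}(-1)^{i+j}\Pf\bigl(M(x)^{ij}\bigr)\,e_i\wedge e_j .
\]
The coordinates of $P$ are forms of degree $m$. The alternating matrix with these coordinates as entries is, up to sign, the Pfaffian adjugate of $M(x)$. Its columns lie in $\Rad(\omega_x)$, because $\Pf M(x)=0$. Also, the rank of an alternating matrix is the largest order of a non-zero principal Pfaffian. So the following holds over every extension of $\KK$:
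\begin{equation}\label{P}
P(x)=0\ \text{ if $x$ is zero or exceptional;}\qquad
P(x)\ \text{ spans }\ {\textstyle\bigwedge^2}\Rad(\omega_x)\ \text{ otherwise.}
\end{equation}
In particular, $x\wedge P(x)=0$ and $\tilde\omega(P(x))=0$ are polynomial identities.

Draisma and Shaw \cite{DS10} use the analogous Pfaffians in odd dimension. In the next proposition we evaluate $P$ a second time, along the singular line through $x$.

\begin{prop}\label{chi}
Let $\omega$ be a spread form, with $n=2m+2\geq8$. There is a polynomial
\[
\chi(x,t)=t^m+a_1(x)t^{m-1}+\dots+a_m(x),
\]
where $a_j$ is a form of degree $j(m-2)$ on $V$ (possibly zero), with the following property. If $\omega$ remains a spread form over an extension $\FF$ of $\KK$, then $(0,0)$ is the only zero of $\chi$ in $V_\FF\times\FF$.
\end{prop}
\begin{proof}
Let $A=\KK[x_1,\dots,x_n]$ and $x=\sum x_ie_i$. By \eqref{P} we have $P\neq0$. Write $P=gP_0$, where $g\in A$ is homogeneous and the coordinates of $P_0$ have no common factor. The part
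\[
A\otimes V\xrightarrow{\ x\wedge\ }A\otimes{\textstyle\bigwedge^2}V\xrightarrow{\ x\wedge\ }A\otimes{\textstyle\bigwedge^3}V
\]
of the Koszul complex of the regular sequence $x_1,\dots,x_n$ is exact. Since $x\wedge P_0=0$, we get $P_0=x\wedge G_0$ for a homogeneous $G_0\in A\otimes V$.

Over the fraction field of $A$, the line $\langle x,G_0\rangle$ is singular. Let $s,t$ be new variables and $y=sG_0+tx$. That line lies in $\Rad(\omega_y)$, so \eqref{P} gives
\[
P(sG_0+tx)=h(x,s,t)\,P_0(x)
\]
for a rational function $h$. As the coordinates of $P_0$ have no common factor, $h$ is a polynomial. It is homogeneous of degree $m$ in $(s,t)$, and $h(x,0,t)=gt^m$. Therefore $\chi(x,t):=h(x,g,t)/g$ is a polynomial, monic of degree $m$ in $t$. With $G=gG_0$ we obtain the identities
\begin{equation}\label{identities}
P(x)=x\wedge G(x),\qquad P\bigl(G(x)+tx\bigr)=\chi(x,t)\,P(x).
\end{equation}
Here $G$ has degree $m-1$. If $t$ is given the weight $m-2$, the second identity shows that $\chi$ is homogeneous of degree $m(m-1)-m=m(m-2)$. So the $a_j$ have the stated degrees.

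Now let $\omega$ be a spread form over $\FF$ and let $(x,t)\in V_\FF\times\FF$ be non-zero. If $x=0$, then $\chi(x,t)=t^m\neq0$. If $x\neq0$, then $P(x)\neq0$, so $x$ and $G(x)$ are independent. Thus $G(x)+tx\neq0$, whence $P(G(x)+tx)\neq0$. By \eqref{identities}, $\chi(x,t)\neq0$.
\end{proof}

\section{Constructions in dimension $8$}\label{constr}

Throughout this section $n=8$.

\subsection{The field and the cubic form of a singular line}

Let $L=\langle a,b\rangle$ be a singular line containing no exceptional vector, and put $W=V/L$. For $0\neq\ell\in L$, the form $\omega_\ell$ induces a non-degenerate alternating form $\sigma_\ell$ on $W$. Define $\theta\in\operatorname{End}(W)$ and a monic cubic polynomial $f_L$ by
\[
\sigma_b(w,w')=\sigma_a(\theta w,w'),\qquad f_L(t)=\Pf(t\sigma_a-\sigma_b)/\Pf(\sigma_a).
\]

\begin{lemma}\label{field}
The algebra $\EE=\KK[\theta]$ is a cubic field, isomorphic to $\KK[t]/(f_L)$. For every $w\in W$, all the forms $\sigma_\ell$ vanish on $\EE w$.
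\end{lemma}
\begin{proof}
As $\sigma_b$ is alternating, $\theta$ is self-adjoint for $\sigma_a$. Hence $\sigma_a(\theta^iw,\theta^jw)$ equals $\sigma_a(w',w')$ or $\sigma_b(w',w')$ for a suitable $w'$, and so is zero. This proves the second claim, and shows that $\dim\KK[\theta]w\leq3$.

The characteristic polynomial of $\theta$ is $f_L^2$. The cubic $f_L$ has no root in $\KK$, so it is irreducible. The bound on $\dim\KK[\theta]w$ now forces $f_L(\theta)w=0$ for all $w$.
\end{proof}

We call $\EE$ the \emph{field of $L$}. The space $W$ has dimension $2$ over $\EE$. For $w\in W$ put
\[
\tau(w)=\omega(w_0,w_1,w_2),\qquad\text{where $w_i\in V$ is a lift of $\theta^iw$.}
\]
By Lemma~\ref{field} this does not depend on the lifts. Choosing them in a fixed complement of $L$, we see that $\tau$ is a cubic form on the $6$-dimensional $\KK$-space $W$.

\begin{prop}\label{criterion}
The form $\omega$ is a spread form if and only if $\tau$ is anisotropic.
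\end{prop}
\begin{proof}
Suppose that $\tau(w)=0$ with $w\neq0$. By Lemma~\ref{field}, $\omega$ vanishes on the preimage of $\EE w$ in $V$, which has dimension $5$. By Lemma~\ref{isotropic}, $\omega$ is not a spread form.

Conversely, let $x$ be exceptional and put $R=\Rad(\omega_x)$. The image $w$ of $x$ in $W$ is non-zero. If $R$ contained a non-zero $\ell\in L$, we would have $x\in\Rad(\omega_\ell)=L$. So $R\cap L=0$, and the image of $R$ in $W$ has dimension at least $4$. This image lies in
\[
\{w'\in W:\ \sigma_a(w,w')=\sigma_a(\theta w,w')=0\}.
\]
The latter space has dimension $4$ and contains $\theta w$. Hence $\theta w$ has a lift in $R$, and $\tau(w)=0$.
\end{proof}

\begin{corollary}\label{descent8}
A spread form in dimension $8$ remains a spread form over every quadratic extension $\FF$ of $\KK$.
\end{corollary}
\begin{proof}
Take a singular line $L$. The polynomial $f_L$ has no root in $\FF$, so $L_\FF$ contains no exceptional vector. Apply Lemma~\ref{third} to $\tau$, and Proposition~\ref{criterion} over $\KK$ and over $\FF$.
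\end{proof}

\subsection{Building spread forms}\label{build}

Let $\EE/\KK$ be any cubic extension and let $W=\EE^2$. By an \emph{$\EE$-cubic} we mean a function
\begin{equation}\label{Ecubic}
\tau(w)=\psi(e_0w,e_1w,e_2w),
\end{equation}
where $\psi$ is an alternating $\KK$-trilinear form on $W$ and $(e_0,e_1,e_2)$ is a basis of $\EE$. Changing this basis only multiplies $\tau$ by a non-zero scalar. The cubic form of a singular line is an $\EE$-cubic, for $\EE$ the field of that line.

Every $\EE$-cubic arises in this way, up to a scalar. Indeed, choose independent $\KK$-linear functionals $\lambda_1,\lambda_2$ on $\EE$, and put $[(u,v),(u',v')]=uv'-vu'$. Define an alternating trilinear form on $V=\langle a,b\rangle\oplus W$ by
\begin{equation}\label{omega}
\omega(a,b,\cdot)=0,\quad \omega(a,w,w')=\lambda_1([w,w']),\quad \omega(b,w,w')=\lambda_2([w,w']),\quad \omega|_W=\psi .
\end{equation}
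For every non-zero functional $\lambda$ on $\EE$, the form $\lambda([\cdot,\cdot])$ is non-degenerate. So the singular line $\langle a,b\rangle$ contains no exceptional vector. Its operator $\theta$ is the multiplication by the element of $\EE\setminus\KK$ for which $\lambda_2=\lambda_1(\theta\,\cdot)$. Its cubic form is therefore a non-zero multiple of \eqref{Ecubic}. Proposition~\ref{criterion} gives the following.

\begin{corollary}\label{construct}
If the $\EE$-cubic \eqref{Ecubic} is anisotropic, then \eqref{omega} is a spread form, for every choice of $\lambda_1$ and $\lambda_2$.
\end{corollary}

\subsection{Normal forms}

Write $N$ and $T$ for the norm and the trace of $\EE/\KK$. Put $u^\#=N(u)/u$ for $u\neq0$, and $0^\#=0$. Recall that
\begin{equation}\label{polar}
N(u+v)=N(u)+T(u^\#v)+T(uv^\#)+N(v).
\end{equation}
For separable $\EE$, our $\EE$-cubics are essentially the twisted Bhargava cubes of Gan and Savin \cite{GS}, and part (1) below is a variant of their reduced form.

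\begin{lemma}\label{normal}
Let $\tau$ be an anisotropic $\EE$-cubic. After scaling $\tau$ and choosing suitable $\EE$-coordinates $u,v$ on $W$, the following holds for some $p,q\in\KK$.
\begin{enumerate}[\rm(1)]
\item If $\EE/\KK$ is separable, then $\tau=N(u)+p\,T(uv^\#)+q\,N(v)$.
\item If $\EE/\KK$ is inseparable, then $\tau=u^3+p\,\pi(u^2v)+q\,v^3$. Here $\pi$ is the functional with $\pi(1)=1$ and $\pi(\eta)=\pi(\eta^2)=0$, for a suitable $\eta\in\EE\setminus\KK$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that, in any coordinates,
\begin{equation}\label{expand}
\tau(u,v)=c_0N(u)+\mu_1(u^\#v)+\mu_2(uv^\#)+c_3N(v)
\end{equation}
with $c_0,c_3\in\KK$ and $\KK$-linear functionals $\mu_1,\mu_2$ on $\EE$. Let $\det$ be the determinant on $\EE$ relative to $(e_0,e_1,e_2)$, and decompose $\psi$ according to $W=\EE\oplus\EE$. The two unmixed parts of $\psi$ are multiples of $\det$, and they give the outer terms. The part with two arguments $y,y'$ in the first summand and one argument $z$ in the second is a sum of terms $\det(y,y',c)\lambda(z)$, with $c\in\EE$ and $\lambda$ linear. By Cramer's rule, such a term contributes
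\[
\sum_{\rm cyclic}\det(ue_0,ue_1,c)\,\lambda(ve_2)=\lambda(c\,u^\#v).
\]
The remaining part is treated symmetrically. This proves \eqref{expand}. Note that $c_0\neq0$, as $\tau$ is anisotropic.

(1) Scale so that $c_0=1$, and write $\mu_i=T(c_i\,\cdot)$ with $c_1,c_2\in\EE$. By \eqref{polar}, taking $u+c_1v$ as first coordinate reduces us to $c_1=0$. If now $c_2=0$, we are done. Otherwise take $c_2u$ as first coordinate and multiply $\tau$ by $N(c_2)$.

(2) Here $\chr\KK=3$, $N(u)=u^3$ and $u^\#=u^2$. Fix a functional $\lambda\neq0$ and write $\mu_i=\lambda(c_i\,\cdot)$. We can arrange that $\mu_2=0$. If $c_1=0$, interchange $u$ and $v$. If $c_1\neq0$, substitute $u+(c_2/c_1)v$ for $u$; this replaces $c_2$ by $3c_2=0$.

If now $\mu_1=0$, any $\eta$ will do. Otherwise let $z,z'$ be a basis of $\ker\mu_1$ and put $\eta=z'/z$. After substituting $(z/\eta)v$ for $v$, the functional $\mu_1$ vanishes at $\eta$ and $\eta^2$. Finally, scale so that $c_0=1$.
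\end{proof}

\section{Proof of Theorem~\ref{main8}}\label{proof8}

Suppose that $z\in\KK$ is not a norm from a cubic extension $\EE$. Then $N(u)-zN(v)$ is an anisotropic $\EE$-cubic, and Corollary~\ref{construct} provides a spread form.

For the converse, call a cubic extension \emph{pure} if it is generated by a cube root of an element of $\KK$. Inseparable cubic extensions are pure. We treat pure fields first, and then reduce to this case by using the freedom in the choice of $\lambda_1,\lambda_2$. The passage to a pure cubic field is modelled on the proofs of Wedderburn's theorem on algebras of degree $3$ and of its unitary analogue by Haile and Knus \cite{HK}.

\subsection{Pure cubic fields}

\begin{lemma}\label{pure}
If there is an anisotropic $\EE$-cubic with $\EE$ pure, then some cubic extension of $\KK$ has a non-surjective norm.
\end{lemma}
\begin{proof}
Put the cubic $\tau$ in the form of Lemma~\ref{normal}. Write $\EE=\KK(\eta)$ with $\eta^3=s\in\KK$; in the inseparable case use the element $\eta$ of that lemma. We have $N(x+y\eta)=x^3+sy^3$ for $x,y\in\KK$. It follows that
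\begin{equation}\label{split}
\tau(x_1+y_1\eta,\ x_2+y_2\eta)=f(x_1,x_2)+s\,f(y_1,y_2)\qquad(x_i,y_i\in\KK),
\end{equation}
where $f(X,Y)=X^3+3pXY^2+qY^3$ in the separable case and $f(X,Y)=X^3+pX^2Y+qY^3$ in the inseparable case.

The form $f$ is anisotropic. So a root $\xi$ of $f(X,1)$ generates a cubic extension $\EE'$, whose norm $N'$ satisfies $N'(x_1-x_2\xi)=f(x_1,x_2)$. Suppose that $-s=N'(z)$ for some $z\in\EE'$. The $2$-dimensional subspaces $\langle1,\xi\rangle$ and $z\langle1,\xi\rangle$ of $\EE'$ meet non-trivially, say
\[
x_1-x_2\xi=z(y_1-y_2\xi)\neq0 .
\]
Taking norms gives a non-trivial zero of \eqref{split}, a contradiction. Hence $-s$ is not a norm from $\EE'$.
\end{proof}

\begin{lemma}\label{move}
If there is a spread form on $\KK^8$, then there is one having a singular line whose field is pure.
\end{lemma}
\begin{proof}
Let $\EE$ be the field of a singular line of the given form. We may assume that $\EE$ is separable. By Proposition~\ref{criterion} and Lemma~\ref{normal}, some function $\tau=N(u)+pT(uv^\#)+qN(v)$ is anisotropic.

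The kernel of $T$ has dimension $2$, so there is $e\in\EE\setminus\KK$ with $T(e^{-1})=0$. Then $e^3=ce^2+d$ with $c,d\in\KK$ and $d\neq0$. Write $u=u_0+u_1e+u_2e^2$ and $v=v_0+v_1e+v_2e^2$. We regard the $u_i,v_i$ as functionals on $W=\EE^2$ and denote their exterior products by juxtaposition. By \eqref{polar}, we have $\tau(w)=\psi(w,ew,e^2w)$ for
\[
\psi=u_0u_1u_2+p\,(u_0v_1v_2+v_0u_1v_2+v_0v_1u_2)+q\,v_0v_1v_2 .
\]
Let $\lambda_1$ be the coefficient of $e^2$ and $\lambda_2$ the coefficient of $1$. Let $\alpha,\beta$ be the coordinates on $V$ dual to $a,b$. The spread form of Corollary~\ref{construct} is
\begin{align*}
\omega={}&\alpha\,(u_0v_2+u_1v_1+u_2v_0+c\,u_1v_2+c\,u_2v_1+c^2u_2v_2)\\
&+\beta\,(u_0v_0+d\,u_1v_2+d\,u_2v_1+cd\,u_2v_2)+\psi .
\end{align*}
Consider the vectors $x=(1,0)\in W$ and $y=pa+(0,e)$, and the functionals
\[
\gamma=pv_1+pc\,v_2-\alpha,\qquad \delta=d\beta-2p\,v_0,\qquad \varepsilon=u_1+c\,u_2 .
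\]
Contracting $\omega$ with $x$ and with $y$ gives
\[
\omega_x=\gamma v_2-d^{-1}\delta v_0+\varepsilon u_2,\qquad
\omega_y=\varepsilon\gamma+\delta u_2-q\,v_0v_2 .
\]
The six functionals $\varepsilon,\gamma,v_2,v_0,\delta,u_2$ are independent and vanish at $x$ and $y$. So $L'=\langle x,y\rangle$ is a singular line, and they are coordinates on $V/L'$.

Place them, in this order, at the vertices of a hexagon. The terms of $\omega_y$ and $\omega_x$ occupy alternate edges. A hexagon has just two perfect matchings, so the Pfaffian of $t\omega_x-\omega_y$ on $V/L'$ is $\pm d^{-1}t^3\pm q$. By Lemma~\ref{field}, the field of $L'$ is pure.
\end{proof}

\subsection{End of the proof}

Suppose that a spread form exists on $\KK^8$. By Lemma~\ref{move} and Proposition~\ref{criterion}, there is an anisotropic $\EE$-cubic with $\EE$ pure. Lemma~\ref{pure} completes the proof of Theorem~\ref{main8}.\qed

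\begin{proof}[Proof of Corollary~\ref{cor8}]
(1) Let $\EE/\KK$ be cubic, hence separable. There is a separable extension $\FF/\KK$ of degree at most $2$ such that $\EE\FF/\FF$ is cyclic of degree $3$. The group $\FF^*/N_{\EE\FF/\FF}((\EE\FF)^*)$ is the relative Brauer group of this extension, and so embeds in $H^2(\FF,\mu_3)$; see \cite[Chapter 4]{GSz}. The latter group is zero by hypothesis. Thus every $z\in\KK^*$ is a norm from $\EE\FF$ to $\FF$, and $z^{[\FF:\KK]}$ is a norm from $\EE$ to $\KK$. So is $z^3$, and therefore so is $z$. Now apply Theorem~\ref{main8}.

(2) Every element of $\KK$ is a cube, hence a norm from every cubic extension.

(3) For a spread form on $\KK^8$, the polynomial $\chi$ of Proposition~\ref{chi} is an anisotropic cubic form in $9$ variables.
\end{proof}

\section{Proof of Theorem~\ref{main10}}\label{proof10}

For quasi-algebraically closed fields, Proposition~\ref{chi} is already enough: when $n=10$ the coefficient $a_4$ is an anisotropic form of degree $8$ in $10$ variables. The full statement needs an analogue of Corollary~\ref{descent8}.

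\subsection{Quadratic extensions}

The next proof makes a third exceptional point out of two conjugate ones, much as a chord of a cubic hypersurface does. Flags of subspaces of dimensions $4$ and $7$ are also used by Benedetti and Faenzi \cite{BF}, to parametrize certain special Peskine varieties.

\begin{prop}\label{descent10}
A spread form in dimension $10$ remains a spread form over every quadratic extension $\FF$ of $\KK$, and hence over every $2$-tower.
\end{prop}
\begin{proof}
Write $\FF=\KK(\zeta)$ with $\zeta^2=\mu\zeta+\nu$. Suppose that $y=a+\zeta b$ is exceptional, where $a,b\in V$. As $V$ has no exceptional vector, $\Lambda=\langle a,b\rangle$ has dimension $2$.

\medskip\noindent
\emph{Claim. There is a $4$-dimensional subspace $U\subset V$ on which $\omega$ vanishes and such that $\ker\tilde\omega\cap\bigwedge^2U$ has dimension at least $3$.}

\medskip
Assume first that $\Lambda$ is singular. Then $\Rad(\omega_y)$ contains $\Lambda_\FF$ and a further vector $r=c+\zeta d$, with $c,d\in V$. If $c,d$ were dependent modulo $\Lambda$, then $\Rad(\omega_y)$ would contain some $c'\in V\setminus\Lambda$. This would give $\omega(a,c',\cdot)=0$, and $a$ would be exceptional. So $U=\langle a,b,c,d\rangle$ has dimension $4$. The kernel of $\tilde\omega$ contains $a\wedge b$ and the two components of $y\wedge r$, namely
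\[
a\wedge c+\nu\,b\wedge d\qquad\text{and}\qquad a\wedge d+b\wedge c+\mu\,b\wedge d .
\]
These three bivectors are independent. Moreover $0=\omega(y,r,d)=\omega(a,c,d)+\zeta\,\omega(b,c,d)$. Hence $\omega$ vanishes on $U$.

Assume next that $\Lambda$ is not singular. The polynomial $P(a+sb)$ has degree $4$ in $s$ and vanishes at $s=\zeta$. Thus
\[
P(a+sb)=(s^2-\mu s-\nu)(Q_0+sQ_1+s^2Q_2),\qquad Q_i\in{\textstyle\bigwedge^2}V .
\]
All $Q_i$ lie in $\ker\tilde\omega$. The bivectors $Q_0$ and $Q_2$ are non-zero multiples of $P(a)$ and $P(b)$. So $Q_0=a\wedge c$ and $Q_2=b\wedge d$, where $\langle a,c\rangle$ and $\langle b,d\rangle$ are singular lines. These lines are distinct, because $\Lambda$ is not singular, and hence disjoint. Therefore $U=\langle a,b,c,d\rangle$ has dimension $4$. Any three of its basis vectors span a space containing one of the two lines, so $\omega$ vanishes on $U$.

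The identity $(a+sb)\wedge(Q_0+sQ_1+s^2Q_2)=0$ shows that $Z=Q_1-a\wedge d-b\wedge c$ satisfies $a\wedge Z=b\wedge Z=0$. So $Z$ is a multiple of $a\wedge b$. It follows that $Q_0,Q_1,Q_2$ are independent elements of $\bigwedge^2U$. The claim is proved.

\medskip
By the claim, $\tilde\omega(\bigwedge^2U)$ has dimension at most $3$ and annihilates $U$. So there is a $7$-dimensional subspace $U'\supset U$ with $\omega(U,U,U')=0$. For $z\in U$, the form $\omega_z$ induces an alternating form on $U'/U$. Such forms make up a space of dimension $3$, while $\dim U=4$. Hence $\omega_z$ vanishes on $U'$ for some non-zero $z\in U$. By Lemma~\ref{isotropic}, $z$ is an exceptional vector of $V$, a contradiction.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{reduce} we may assume that $(n,k)=(10,3)$. Suppose that $\omega$ is a spread form, and let
\[
\chi(x,t)=t^4+a_1(x)t^3+a_2(x)t^2+a_3(x)t+a_4(x),\qquad\deg a_j=2j,
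\]
be as in Proposition~\ref{chi}. By Proposition~\ref{descent10}, $\chi$ has no non-trivial zero over any $2$-tower. We show that this contradicts each of the three conditions.

(1) A non-trivial zero $x$ of $a_4$ gives the zero $(x,0)$ of $\chi$.

(2) Let $x$ be a non-trivial zero, over a $2$-tower, of the sextic $a_1^3-4a_1a_2+8a_3$. The substitution $t=t'-a_1(x)/4$ turns $\chi(x,t)$ into a quadratic polynomial in $t'^2$. So $\chi(x,t)$ has a root in a $2$-tower.

(3) Fix $0\neq x\in V$. The quartic $\chi(x,t)\in\KK[t]$ has no root in a $2$-tower. Hence it is irreducible and is not a polynomial in $t^2$; in particular it is separable. For the same reason its Galois group is not a $2$-group. A transitive subgroup of $S_4$ which is not a $2$-group is $A_4$ or $S_4$.

Finally, quasi-algebraically closed fields satisfy (1). Fields without cubic extensions satisfy (3), since $A_4$ and $S_4$ have subgroups of index $3$.\qed

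\section{Proof of Theorem~\ref{maink}}\label{proofk}

\begin{lemma}\label{net}
Any three alternating bilinear forms on a $6$-dimensional $\KK$-space $W$ vanish on a common $3$-dimensional subspace of $W_\FF$, for some extension $\FF/\KK$ of degree at most $2$.
\end{lemma}
\begin{proof}
Let $\mathbb A$ be the $45$-dimensional affine space of triples of alternating forms on $W$. Let $\mathrm{Gr}$ be the Grassmann variety of $3$-subspaces of $W$, of dimension $9$, and let $S$ be its tautological bundle. A triple defines a section of $\mathcal E=(\bigwedge^2S^*)^{\oplus3}$, whose zeros are the subspaces we are looking for. The universal zero scheme $I\subset\mathbb A\times\mathrm{Gr}$ is a vector bundle of rank $36$ over $\mathrm{Gr}$. So $I$ is integral of dimension $45$, and it is proper over $\mathbb A$.

The generic fibre of $I\to\mathbb A$ is therefore finite, and its degree is that of the top Chern class of $\mathcal E$ \cite[\S14.1]{Fu}. If $r_1,r_2,r_3$ are the Chern roots of $S^*$, then
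\[
c_3({\textstyle\bigwedge^2}S^*)=(r_1+r_2)(r_1+r_3)(r_2+r_3)
\]
is the Schubert class of the partition $(2,1)$. The degree of its cube is the coefficient of the complementary partition $(3,2,1)$ in its square. By the Littlewood--Richardson rule this is $2$. Hence $[\KK(I):\KK(\mathbb A)]=2$.

The given triple is a $\KK$-point of $\mathbb A$. It is the centre of a valuation of $\KK(\mathbb A)$ with residue field $\KK$, for instance the lexicographic valuation in affine coordinates centred at that point. Extend this valuation to $\KK(I)$. The new residue field $\FF$ has degree at most $2$ over $\KK$. By the valuative criterion of properness, $I$ has an $\FF$-point above the given triple.
\end{proof}

By Lemma~\ref{reduce} it is enough to prove Theorem~\ref{maink} for $(n,k)=(9,4)$. Suppose that the upper radical of $\varphi$ is spread-like, and let $L$ be a singular $3$-subspace. The forms $\varphi(\ell,\ell',\cdot,\cdot)$ with $\ell,\ell'\in L$ are well defined on the $6$-dimensional space $V/L$, and they span a space of dimension at most $3$. By Lemma~\ref{net} there are an extension $\FF$ of degree at most $2$ and vectors $w_1,w_2,w_3\in V_\FF$, independent modulo $L_\FF$, such that
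\begin{equation}\label{mixed}
\varphi(\ell,\ell',w_i,w_j)=0\qquad\text{for all }\ell,\ell'\in L\text{ and all }i,j .
\end{equation}

The map $L\to\FF$ given by $x\mapsto\varphi(x,w_1,w_2,w_3)$ is $\KK$-linear. Since $\dim L=3>[\FF:\KK]$, it vanishes at some $x\neq0$. Let $\omega$ be the trilinear form $\varphi(x,\cdot,\cdot,\cdot)$ on the $8$-dimensional $\KK$-space $V/\langle x\rangle$. It is a spread form by Lemma~\ref{reduce}, and it remains one over $\FF$ by Corollary~\ref{descent8}.

On the other hand, $\omega$ vanishes on the $5$-dimensional $\FF$-space $\langle L,w_1,w_2,w_3\rangle/\langle x\rangle$. Indeed, it is zero when two arguments are in $L$, because $L$ is singular. It is zero on the triples $(\ell,w_i,w_j)$ by \eqref{mixed}, and on $(w_1,w_2,w_3)$ by the choice of $x$. This contradicts Lemma~\ref{isotropic}, and Theorem~\ref{maink} is proved.\qed

\medskip
Corollary~\ref{even} follows from Theorems~\ref{maink}, \ref{main8} and~\ref{main10} by part (2) of Lemma~\ref{reduce}.

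\end{document}
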